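# Sharp efficiency bounds for a thermodynamic engine with a Bose-condensed working fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** How efficient is a condensate engine when the Thomas-Fermi approximation is dropped? We consider the isentropic cycle of trap and Feshbach strokes realized by Simmons *et al.*, whose ideal efficiency at compression ratio $\nu$ was calculated in that approximation to be $1-\nu^{-6/5}$. We prove that this value is a strict lower bound. In Gross-Pitaevskii theory, for every repulsive coupling and every harmonic trap shape, $1-\nu^{-6/5}<\eta<1-\nu^{-3/2}$, and neither bound can be improved. The Thomas-Fermi power law also becomes a lower bound, and a single energy ratio gives finer upper bounds on both efficiency and power. The main step is a proof that repulsion always lowers the kinetic energy of a harmonically trapped condensate. In the Gross-Pitaevskii limit, the bounds extend to the many-body gas at every entropy below the condensation threshold.

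---

Tunable interactions allow an ultracold gas to run engine cycles without a heat bath [1,2], and interaction-driven engines have been analyzed in many settings [3–6]. Simmons *et al.* [1] used a lithium condensate to transfer energy from a magnetic field to an optical trap. They derived the efficiency $1-\nu^{-6/5}$ in the Thomas-Fermi (TF) approximation and took it as the theoretical maximum. Later work shortened this cycle, using approximate scaling solutions in anisotropic traps [7] and optimal control of a Gaussian ansatz at weaker coupling [8]. Those protocols aim to reproduce the adiabatic efficiency. To our knowledge, that efficiency has itself been known only in limiting regimes or numerically, and it has not been established whether it can fall below the TF value.

In this work we show that it cannot, and we determine its exact range. The result holds from the nearly ideal gas to the TF limit, including the crossovers to cigar and pancake geometries. We also bound the power and extend the analysis to finite temperature. The proofs are completed in Appendices A–C.

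The cycle starts at point $A$, with $N$ atoms, scattering length $a>0$, and trap frequencies $\omega_i=\lambda_i\bar\omega$, where $\lambda_1\lambda_2\lambda_3=1$. Stroke $AB$ multiplies all three frequencies by $\nu>1$. Stroke $BC$ multiplies $a$ by $\kappa>1$. Strokes $CD$ and $DA$ undo these changes in the same order. We first take the gas to be in its ground state at the four corners, as it is for adiabatic strokes or exact shortcuts.

With lengths in units of $\ell=\sqrt{\hbar/m\bar\omega}$, the Gross-Pitaevskii (GP) energy is $\frac12N\hbar\bar\omega\,e(g)$, where $g=8\pi Na/\ell$ and

$$
e(g)=\min_{\int\phi^2=1}\int\Big(|\nabla\phi|^2+\mathcal V\phi^2+\frac g2\phi^4\Big)d^3x,\qquad \mathcal V=\sum_i\lambda_i^2x_i^2 . \tag{1}
$$

We call the kinetic, trap and interaction terms at the minimizer $K$, $V$ and $U$. A dot denotes $g\,d/dg$. The Hellmann-Feynman and virial theorems give $\dot e=U$ and $V=K+\frac32U$ [9].

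Work done on the gas counts as positive. Efficiency and power are defined as in Ref. [1]. Since the four works sum to zero, they can be written

$$
\eta=1+\frac{W_{DA}}{W_{BC}},\qquad P=\frac{W_{BC}+W_{DA}}{T_{\rm cycle}} . \tag{2}
$$

**Our main result** is the following. Let $r=K/V\in(0,1)$ be the ratio of kinetic to trap energy at $A$, and let $E^A_{\rm int}$ be the total interaction energy there. For every trap shape, every $g_A>0$, and all $\nu,\kappa>1$,

$$
\boxed{\,1-\nu^{-6/5}\;<\;\eta\;<\;1-\nu^{-6/(5-r)}\;<\;1-\nu^{-3/2}\,} \tag{3}
$$

and, with $s_A=2(1+r)/(5-r)$,

$$
\frac52\big(\kappa^{2/5}-1\big)\big(\nu^{6/5}-1\big)<\frac{P\,T_{\rm cycle}}{E^A_{\rm int}}<\frac{\kappa^{s_A}-1}{s_A}\big(\nu^{1+s_A/2}-1\big). \tag{4}
$$

The lower bounds are the TF laws of Ref. [1], which now hold as inequalities at arbitrary coupling.

Both statements follow from bounds on the exponent $s(g)=\dot U/U$. We prove in Appendices A and B that, for every $g>0$,

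$$
\dot K=\frac54\Big(\frac25-s\Big)U<0,\qquad\text{and}\qquad s\le\frac{2(1+K/V)}{5-K/V}. \tag{5}
$$

Thus $s>2/5$, $K$ decreases with $g$, and $U$ increases. The ratio $K/V=(1+3U/2K)^{-1}$ therefore decreases strictly, so $2/5<s(g)<s_A$ for all $g>g_A$.

Compression multiplies the energy unit by $\nu$ and the coupling $g$ by $\sqrt\nu$. In units of $\frac12N\hbar\bar\omega_A$, the Feshbach strokes give

$$
W_{BC}=\int_{g_A}^{\kappa g_A}\nu\,U(\sqrt\nu\,g)\frac{dg}g,\qquad -W_{DA}=\int_{g_A}^{\kappa g_A}U(g)\frac{dg}g . \tag{6}
$$

Integrating the bounds on $s$, we find for $g>g_A$ that

$$
\nu^{6/5}<\frac{\nu\,U(\sqrt\nu\,g)}{U(g)}<\nu^{1+s_A/2},\qquad \Big(\frac g{g_A}\Big)^{2/5}<\frac{U(g)}{U(g_A)}<\Big(\frac g{g_A}\Big)^{s_A}.
$$

Since $1+s_A/2=6/(5-r)$, inserting these into Eqs. (2) and (6) proves Eqs. (3) and (4).

The outer bounds in Eq. (3) are sharp for each trap shape and each $\nu,\kappa$. As $g_A\to0$, $U(g)/g$ tends to a positive constant, so $\eta\to1-\nu^{-3/2}$. As $g_A\to\infty$, the ratio of $e$ to its TF value $e_{\rm TF}$ tends to one [9, Theorem 2.2]. Because $K\le e-e_{\rm TF}$ and $V=(3e-K)/5$, this forces $r\to0$ and $\eta\to1-\nu^{-6/5}$. By continuity, $\eta$ takes every value in between.

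The two halves of Eq. (5) differ in difficulty. The upper bound on $s$ needs only a dilated trial state, the idea behind the sum-rule estimate of the breathing frequency [10]. The inequality $\dot K<0$ requires control of *every* deformation of the cloud. It has been observed in numerical GP solutions [11] and agrees with the TF asymptotics of the kinetic energy [12,13], but we know of no earlier proof at general coupling.

Our proof represents a density change by a displacement field, as in McCann's displacement convexity [14] and its extension to gradient energies [15]. It uses the Bochner identity [16] and exploits reflection symmetry in the spirit of Ref. [17]. The new ingredient is the estimate (B5), which controls each trap axis separately and is exact for the ideal gas.

Equation (3) also supplies an error bar for the TF formula. Take $N=5\times10^5$ atoms of $^7$Li, $a=100a_0$ and $\bar\omega=2\pi\times133$ Hz, as in Ref. [1]. The asymptotic kinetic energy for a spherical trap [12] gives the estimate $r\approx0.01$. With this value and $\nu=1.94$, the zero-temperature efficiency lies between $0.548$ and $0.550$. At the same compression, weaker coupling allows efficiencies up to $0.63$, with less work per atom.

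Experiments measure the release energy $K+U=e/2-U/4$, whose derivative with respect to $\ln g$ is $(2-s)U/4$. The work of either Feshbach stroke is therefore strictly between $5/2$ and $4$ times the change in release energy. The TF conversion factor $5/2$ always underestimates the magnitude of this work.

We next pass to finite temperature and to the many-body Hamiltonian. Following the simulations of Ref. [1], we take the corners to be canonical equilibrium states of equal entropy $S$. Consider a spherical trap and a nonnegative pair potential of finite scattering length. Let $N\to\infty$ with $Na/\ell$ fixed and $S/Nk_B\to\sigma>0$. Appendix C derives from the free-energy theorem of Deuchert, Seiringer and Yngvason [18] that

$$
E(S)=E_0(S)+\tfrac12f_cN\hbar\bar\omega\,\big[e(f_cg)-3\big]+o(N),\qquad f_c=\max\Big\{0,\,1-\frac{\sigma}{\sigma_c}\Big\}. \tag{7}
$$

Here $E_0(S)$ is the ideal-gas energy, $f_c$ is the condensate fraction, and $\sigma_c=4\zeta(4)/\zeta(3)\approx3.60$.

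The term $E_0(S)$ is of order $N^{4/3}$, but it cancels exactly in each Feshbach stroke. For $\sigma<\sigma_c$, the efficiency and the work per atom therefore converge to those given by a ground-state engine of $f_cN$ atoms. These limits obey Eqs. (3) and (4), with $r$ and $E^A_{\rm int}$ evaluated for that condensate. For $\sigma\ge\sigma_c$, the work per atom tends to zero. In this limit, condensation is necessary and sufficient for extensive work output.

In conclusion, the TF efficiency is the infimum of the ideal efficiencies of this engine, and $1-\nu^{-3/2}$ is their supremum. The bounds assume lossless strokes that end in equilibrium. They do not include corrections beyond the GP limit, where correlations can make the many-body kinetic energy increase with $a$ [11]. Open questions include whether the lower bound survives those corrections and whether $\eta$ is monotone in $g_A$.

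## Appendix A: Response to the Interaction Strength

We use the following results of Lieb, Seiringer and Yngvason [9, Theorem 2.1 and Proposition 2.2]. The minimizer $\phi$ of Eq. (1) is unique up to a phase, smooth and strictly positive. It solves $(-\Delta+\mathcal V+g\phi^2)\phi=\mu\phi$, and it is log-concave because $\mathcal V$ is convex. By uniqueness, $\phi$ is even in each coordinate.

The comparison principle gives $\phi\le Ce^{-c|x|^2}$. Harnack and Schauder estimates on balls of radius $(1+|x|)^{-1}$ bound each derivative of $\phi$ by a polynomial times $\phi$. Hence $\phi$ is a Schwartz function, and all derivatives of $w=-\ln\phi$ grow at most polynomially. This justifies the integrations by parts below.

Write $w_i=\partial_iw$ and define

$$
\rho=\phi^2,\qquad G=g\rho,\qquad \langle F\rangle=\int\rho F,\qquad L=\Delta-2\nabla w\cdot\nabla,\qquad M=\nabla^2w\ge0 ,
$$

where $\nabla^2$ denotes the Hessian matrix. Then $\langle F_1LF_2\rangle=-\langle\nabla F_1\cdot\nabla F_2\rangle$. The GP equation and its gradient read

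$$
q:=-\frac{\Delta\phi}{\phi}=\Delta w-|\nabla w|^2=\mu-\mathcal V-G,\qquad Lw_i=\partial_iq=-2\lambda_i^2x_i+2Gw_i . \tag{A1}
$$

Let $\Sigma=\{u\in H^1:|x|u\in L^2\}$. Call a real function $k$ *admissible* if it is even in each coordinate, $\phi k\in\Sigma$, and $\langle k\rangle=0$. The second variation of the energy is the form

$$
\mathcal H(k_1,k_2)=\langle\nabla k_1\cdot\nabla k_2+2Gk_1k_2\rangle=\int\phi k_1\,(L_-+2G)\,\phi k_2 ,
$$

where $L_-=-\Delta+\mathcal V+G-\mu$. The operator $L_-$ is nonnegative, has discrete spectrum, and has kernel spanned by $\phi$. So $L_-+2G$ is strictly positive, and the implicit function theorem shows that $\phi\in\Sigma$ depends smoothly on $g$.

We need two admissible functions: the response $h=\dot\phi/\phi$ and the dilation $z=\frac32-x\cdot\nabla w$. Differentiating the GP equation gives $(-L+2G)h=\dot\mu-G$. Equation (A1) gives $L(x\cdot\nabla w)=x\cdot\nabla q+2q$, and hence

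$$
(-L+2G)z=3G-2\mathcal V+2q=5G+4q-2\mu .
$$

For admissible $k$, therefore,

$$
\mathcal H(h,k)=-\langle Gk\rangle,\qquad \mathcal H(z,k)=5\langle Gk\rangle+4\langle qk\rangle . \tag{A2}
$$

A variation $\delta\phi=\phi k$ at fixed $g$ changes $K$ by $2\langle qk\rangle$ and $U$ by $2\langle Gk\rangle$. The function $z$ generates $\phi\mapsto c^{3/2}\phi(cx)$, under which $K\propto c^2$ and $U\propto c^3$. Thus

$$
\langle qz\rangle=K,\qquad\langle Gz\rangle=\tfrac32U,\qquad \dot K=2\langle qh\rangle,\qquad \dot U=U+2\langle Gh\rangle .
$$

Substitution in Eq. (A2) yields

$$
\mathcal H(h,h)=\tfrac12(1-s)U,\qquad \mathcal H(z,z)=4K+\tfrac{15}2U,
$$

$$
\mathcal H(h,z)=-\tfrac32U=2\dot K-\tfrac52(1-s)U .
$$

The last equality is the identity for $\dot K$ in Eq. (5). The inequality $\mathcal H(h,z)^2\le\mathcal H(h,h)\mathcal H(z,z)$ gives

$$
s\le\frac{8K+6U}{8K+15U},
$$

which is the upper bound in Eq. (5) once $U=\frac23(V-K)$ is inserted.

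It remains to show that $\dot K<0$. Appendix B constructs a number $R$ with $0<R\le K$ such that every admissible $k$ satisfies the stiffness inequality

$$
4\langle qk\rangle^2\le\big(K-\tfrac14R\big)\,\mathcal H(k,k). \tag{A3}
$$

Choose $k=z+5h$. By Eq. (A2),

$$
X:=\mathcal H(k,k)=4\langle qk\rangle=4K+10\dot K\ge0 .
$$

Equation (A3) becomes $X^2\le(4K-R)X$. Since $4K-R>0$, it follows that $X\le4K-R$. Hence $\dot K\le-R/10<0$, which completes the proof of Eq. (5).

## Appendix B: The Stiffness Inequality

**Reduction to displacements.** It suffices to prove Eq. (A3) for $k=L\theta$, with $\theta\in C_c^\infty$ even in each coordinate. Indeed, both sides are continuous in $u=\phi k\in\Sigma$, so we may assume that $u$ is Schwartz, even and orthogonal to $\phi$. Then $L_-\psi=-u$ has an even solution. This solution is Schwartz, because $L_-$ differs from a shifted harmonic oscillator by the Schwartz potential $G$. Smooth even cutoffs $\psi_n$ converge to $\psi$ in Schwartz space. With $\theta_n=\psi_n/\phi$, we obtain $\phi L\theta_n=-L_-\psi_n\to u$ in $\Sigma$.

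Set $v=\nabla\theta$. The component $v_i$ is odd in $x_i$, and $\nabla v$ is a symmetric matrix. By Eq. (A1),

$$
\langle qk\rangle=-\sum_i\langle v_iLw_i\rangle=\sum_iI_i,\qquad I_i:=\langle\nabla w_i\cdot\nabla v_i\rangle . \tag{B1}
$$

**Decomposition of the second variation.** Define

$$
Z_i=\langle\nabla v_i\cdot M\nabla v_i\rangle,\qquad J_i=\big\langle|\nabla^2v_i|^2+G|\nabla v_i|^2+4\lambda_i^2v_i^2\big\rangle .
$$

We claim that

$$
\mathcal H(k,k)=\sum_i(J_i+6Z_i)+\langle G(\nabla\cdot v)^2\rangle . \tag{B2}
$$

Commuting a derivative with $L$ gives $\nabla k=Lv-2Mv$, where $L$ acts componentwise. Expand $\langle|\nabla k|^2\rangle$. The Bochner identity and an integration by parts give, respectively,

$$
\langle|Lv|^2\rangle=\sum_i\big(\langle|\nabla^2v_i|^2\rangle+2Z_i\big),\qquad -4\langle Lv\cdot Mv\rangle=4\sum_iZ_i-2\langle v\cdot(LM)v\rangle .
$$

Differentiating Eq. (A1) shows that $LM=2M^2-2\,{\rm diag}(\lambda_i^2)-\nabla^2G$. The $M^2$ term cancels the remaining square $4\langle|Mv|^2\rangle$, leaving

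$$
\langle|\nabla k|^2\rangle=\sum_i\Big(\langle|\nabla^2v_i|^2+4\lambda_i^2v_i^2\rangle+6Z_i\Big)+2\langle v\cdot(\nabla^2G)v\rangle .
$$

Since $\rho k=\nabla\cdot(\rho v)$, the terms of $\mathcal H$ that involve $G$ are

$$
\begin{aligned}
2\langle Gk^2+v\cdot(\nabla^2G)v\rangle
&=g\int\Big[v\cdot\nabla^2(\rho^2)\,v+2\,(v\cdot\nabla\rho^2)\,\nabla\cdot v+2\rho^2(\nabla\cdot v)^2\Big]\\
&=g\int\rho^2\Big[|\nabla v|^2+(\nabla\cdot v)^2\Big].
\end{aligned}
$$

The second line follows by parts, using $\sum_{i,j}\partial_i\partial_j(v_iv_j)=2v\cdot\nabla(\nabla\cdot v)+(\nabla\cdot v)^2+|\nabla v|^2$. This proves Eq. (B2).

**Two estimates for each axis.** Let $K_i=\langle w_i^2\rangle$, so that $K=\sum_iK_i$ and $\langle M_{ii}\rangle=2K_i$. The vector $\nabla w_i$ is the $i$th column of $M\ge0$. The Cauchy-Schwarz inequality for the form defined by $M$ gives the first estimate,

$$
I_i^2\le2K_iZ_i . \tag{B3}
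$$

For the second estimate, fix $i$ and abbreviate $x=x_i$, $\lambda=\lambda_i$. Since $w_i$ and $v_i$ are odd in $x$, we can write

$$
w_i=x\alpha,\qquad v_i=xb,
$$

with $b\in C_c^\infty$. The function $\alpha$ is smooth, is even in $x$, and has polynomially bounded derivatives. Convexity of $w$ gives $\alpha\ge0$.

Introduce the weighted average $[F]=\langle x^2F\rangle$ and the operator $\tilde L=L+(2/x)\partial_i$. They satisfy $[F_1\tilde LF_2]=-[\nabla F_1\cdot\nabla F_2]$. Dividing the second equation in (A1) by $x$ gives

$$
\tilde L\alpha=2\alpha^2+2G\alpha-2\lambda^2 . \tag{B4}
$$

It follows that $\alpha>0$ everywhere. A zero would be a minimum, where $\tilde L\alpha\ge0$; on the plane $x=0$, the term $x^{-1}\partial_i\alpha$ equals $\partial_i^2\alpha\ge0$. But Eq. (B4) would give $\tilde L\alpha=-2\lambda^2$ there.

We now prove

$$
I_i^2\le(K_i-R_i)\,J_i,\qquad R_i:=\lambda^{-2}[G\alpha^3]>0 . \tag{B5}
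$$

First, Eqs. (A1), (B1) and (B4) give

$$
I_i=2\big[(\lambda^2-G\alpha)b\big]=\big[(2\alpha^2-\tilde L\alpha)b\big]=\big[\nabla\alpha\cdot\nabla b+2\alpha^2b\big]. \tag{B6}
$$

Next we bound $J_i$ from below. Pointwise,

$$
|\nabla^2v_i|^2=x^2|\nabla^2b|^2+2\,\partial_i\big(x|\nabla b|^2\big)+2(\partial_ib)^2,\qquad |\nabla v_i|^2=x^2|\nabla b|^2+\partial_i(xb^2).
$$

Integrating by parts with $\partial_i\rho=-2x\alpha\rho$ and $\partial_i(\rho G)=-4x\alpha\rho G$, we obtain

$$
J_i=\big[\,|\nabla^2b|^2+(4\alpha+G)|\nabla b|^2+4(\lambda^2+G\alpha)b^2\,\big]+2\langle(\partial_ib)^2\rangle .
$$

For $u\in C_c^\infty$, expanding $[\,|\nabla u-u\nabla\alpha/\alpha|^2\,]\ge0$ gives $[|\nabla u|^2]\ge-[u^2\tilde L\alpha/\alpha]$. By Eq. (B4), this is the Hardy inequality

$$
\big[\tfrac12|\nabla u|^2+Gu^2\big]\ge\big[(\lambda^2/\alpha-\alpha)u^2\big].
$$

Apply it to each component of $\nabla b$ and discard the remaining nonnegative terms in $J_i$. The result is

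$$
J_i\ge\lambda^2\big[\,|\nabla b|^2/\alpha+4b^2\,\big]. \tag{B7}
$$

The Cauchy-Schwarz inequality applied to Eq. (B6), together with Eq. (B7), now gives

$$
I_i^2\le\lambda^{-2}\big[\alpha|\nabla\alpha|^2+\alpha^4\big]\,J_i .
$$

The prefactor can be evaluated exactly. Multiplying Eq. (B4) by $-\alpha^2/2$ and averaging yields

$$
[\alpha|\nabla\alpha|^2]=[\lambda^2\alpha^2-\alpha^4-G\alpha^3].
$$

Since $[\alpha^2]=K_i$, the prefactor equals $K_i-R_i$. This proves Eq. (B5) and also shows that $R_i\le K_i$.

**Combination.** Weight the estimates (B3) and (B5) by $3/4$ and $1/4$:

$$
|I_i|\le\sqrt{\frac{3K_i}{16}}\,\sqrt{6Z_i}+\sqrt{\frac{K_i-R_i}{16}}\,\sqrt{J_i}.
$$

Sum over $i$, apply the Cauchy-Schwarz inequality, and use Eqs. (B1) and (B2). With $R=\sum_iR_i$,

$$
\langle qk\rangle^2\le\Big(\frac K4-\frac R{16}\Big)\sum_i(J_i+6Z_i)\le\Big(\frac K4-\frac R{16}\Big)\mathcal H(k,k).
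$$

This is Eq. (A3).

## Appendix C: Finite Temperature

Set $\hbar=k_B=1$ and measure energies from the zero-point value $3N\bar\omega/2$, which cancels in the Feshbach strokes. Let $T_c=\bar\omega(N/\zeta(3))^{1/3}$ and $t=T/T_c$. The pair potential is a fixed nonnegative, radial, measurable function, integrable outside a ball. It is rescaled so that $g=8\pi Na/\ell$ is independent of $N$.

Let $F$ and $F_0$ be the canonical free energies of the interacting and ideal gases in a spherical trap. Theorem 1.1 of Ref. [18], written in our notation, states that if $N\to\infty$ and $T/T_c\to t\in(0,\infty)$, then

$$
F(T)-F_0(T)=\tfrac12N\bar\omega\,n(t)\big[e(n(t)g)-3\big]+o(N),\qquad n(t)=\max\{0,1-t^3\}. \tag{C1}
$$

Remark 4 of that paper notes that anisotropic traps require only notational changes. The argument below applies without change to that extension.

For the ideal gas [18], $F_0(tT_c)/NT_c$ converges to

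$$
f_0(t)=t\ln\xi-t^4\,{\rm Li}_4(\xi)/\zeta(3),
$$

where $\xi=1$ for $t\le1$ and $t^3{\rm Li}_3(\xi)=\zeta(3)$ for $t>1$. The entropy per atom $-f_0'(t)$ increases continuously and strictly from $0$ to $\infty$, and it equals $\sigma_ct^3$ for $t\le1$. Hence $f_0(t)+\sigma t$ has a unique maximizer $t_\sigma$, and $n(t_\sigma)=f_c$.

The free energy is concave in $T$, with derivative equal to minus the entropy. The energies at entropy $S$ are therefore

$$
E(S)=\max_T\{F(T)+TS\},\qquad E_0(S)=\max_T\{F_0(T)+TS\}.
$$

By Eq. (C1), $F-F_0=O(N)$, whereas $NT_c$ is of order $N^{4/3}$. After division by $NT_c$, both functions being maximized converge pointwise to $f_0(t)+\sigma t$. They are concave, so their maximizers $T_*$ and $T_*^0$ exist for large $N$, and both $T_*/T_c$ and $T_*^0/T_c$ tend to $t_\sigma$.

Using each maximizer as a trial value in the other problem gives

$$
(F-F_0)(T_*^0)\le E(S)-E_0(S)\le(F-F_0)(T_*).
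$$

By Eq. (C1), both outer expressions equal $\frac12f_cN\bar\omega[e(f_cg)-3]+o(N)$. This proves Eq. (7). The fraction $f_c$ depends only on $\sigma$, so it is the same at all four corners of the cycle.

## References

[1] E. Q. Simmons *et al.*, Phys. Rev. Research **5**, L042009 (2023); arXiv:2304.00659.

[2] J. Koch *et al.*, Nature **621**, 723 (2023).

[3] J. Li, T. Fogarty, S. Campbell, X. Chen, and Th. Busch, New J. Phys. **20**, 015005 (2018).

[4] T. Keller, T. Fogarty, J. Li, and Th. Busch, Phys. Rev. Research **2**, 033335 (2020).

[5] J. Amette Estrada, F. Mayo, A. J. Roncaglia, and P. D. Mininni, Phys. Rev. A **109**, 012202 (2024).

[6] R. S. Watson and K. V. Kheruntsyan, arXiv:2505.21933.

[7] C. Mishra, Th. Busch, and T. Fogarty, New J. Phys. **27**, 033009 (2025).

[8] A. Wandhammer, V. Hardel, P.-A. Hervieux, and G. Manfredi, arXiv:2605.21562.

[9] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000). Numbering follows arXiv:math-ph/9908027.

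[10] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[11] W. Purwanto and S. Zhang, arXiv:cond-mat/0506219.

[12] F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[13] C. Gallo, arXiv:1205.2975.

[14] R. J. McCann, Adv. Math. **128**, 153 (1997).

[15] J. A. Carrillo and D. Slepčev, Calc. Var. Partial Differential Equations **36**, 547 (2009).

[16] D. Bakry and M. Émery, in *Séminaire de Probabilités XIX*, Lecture Notes in Mathematics **1123** (Springer, 1985), p. 177.

[17] D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, J. Funct. Anal. **214**, 410 (2004).

[18] A. Deuchert, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019). Numbering follows arXiv:1803.05180.
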